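\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}
\def\N{\mathbb N}
\def\Z{\mathbb Z}
\def\V{\mathcal V}
\def\a{\alpha}
\def\ep{\epsilon}
\def\w{\omega}
\def\wX{\widetilde X}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[Minimal proximal topological models]{Minimal proximal topological models for group actions and applications}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary: 37B05, 37A15; Secondary: 37A40, 60J50}
\keywords{topological model, minimal, proximal, ICC group, boundary}

\begin{abstract}
We prove that every free zero-dimensional flow of an ICC group is isomorphic, outside sets that are null for all invariant measures, to a free minimal proximal flow. It follows that a countable group is ICC if and only if all its free nonsingular actions have minimal proximal models. For ICC groups that are amenable or have property (T), every free ergodic measure preserving action has a strictly ergodic proximal model. The same construction shows that a group is $C^*$-simple if and only if all its amenable actions have minimal strongly proximal models. Applications to Poisson boundaries and to induced flows on measures are included.
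\end{abstract}

\maketitle

\section{Introduction}

Throughout, $G$ is a countably infinite group with identity $e$. By a {\em measurable system} we mean a Borel action of $G$ on a standard probability space $(\Omega,m)$ which preserves the null sets of $m$. A {\em flow} is a non-empty compact metrizable space on which $G$ acts by homeomorphisms. A flow $X$ is a {\em topological model} for $(\Omega,m)$ if it carries a Borel probability measure $\nu$ such that $(X,\nu)$ and $(\Omega,m)$ are isomorphic.

\medskip

The basic question about models is which topological properties are compatible with a given measurable behaviour. For $G=\Z$, Jewett \cite{Jewett} and Krieger \cite{Krieger} showed that strict ergodicity is compatible with every ergodic measure preserving system, and Lehrer \cite{Lehrer} added topological mixing in the non-periodic case. The Jewett--Krieger theorem was extended to free actions of amenable groups by Rosenthal and Weiss, see \cite{Weiss25}. For arbitrary $G$, minimal models of free measure preserving systems were found by Weiss \cite{Weiss12} (see also \cite{Elek,Zucker}), and minimal models of free nonsingular systems by Hartman and Zimhoni \cite{HZ}. Downarowicz \cite{Down} for $\Z$, and Frej and Huczek \cite{FH} for amenable groups, made a free zero-dimensional flow minimal without changing any of its invariant measures.

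Lian, Shao and Ye \cite{LSY} brought proximality into this theory. They gave every non-periodic ergodic $\Z$-system a weakly mixing, fully supported, proximal model. Such a model has a fixed point, so it is neither minimal nor uniquely ergodic. For $\Z$ one must therefore choose between their theorem and that of Jewett and Krieger.

Other groups do have non-trivial minimal proximal flows. Call $G$ {\em ICC} if every element other than $e$ has an infinite conjugacy class. Settling a problem that goes back to Glasner \cite{Glasner}, Frisch, Tamuz and Vahidi Ferdowsi \cite{FTV} proved that $G$ has a non-trivial minimal proximal flow exactly when it has an ICC quotient. Glasner, Tsankov, Weiss and Zucker \cite{GTWZ} showed that an ICC group has a free one. These flows are obtained by Baire category, and their invariant measures are not prescribed. Our main result says that all the invariant measures can be prescribed at once.

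\begin{thm}\label{main}
Let $G$ be ICC, let $Y$ be a free zero-dimensional flow, and let $m$ be any Borel probability measure on $Y$. Then there are a free, minimal, proximal flow $X$ on the Cantor set, invariant Borel sets $Y_0\subset Y$ and $X_0\subset X$, and an equivariant Borel bijection $\pi:Y_0\to X_0$ such that:
\begin{enumerate}
\item every invariant probability measure on $Y$ is carried by $Y_0$, and every invariant probability measure on $X$ is carried by $X_0$;
\item $\pi_*$ is an affine homeomorphism between the simplices of invariant measures of $Y$ and $X$;
\item $m(Y_0)=1$.
\end{enumerate}
\end{thm}

This determines the groups for which the models of \cite{LSY} can be made minimal, and it gives a proximal Jewett--Krieger theorem.

\begin{thm}\label{models}
The following are equivalent.
\begin{enumerate}
\item $G$ is ICC.
\item Every free measurable system has a minimal proximal model.
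\item A single free minimal proximal flow is a model for all free measure preserving systems.
\item Some free measurable system has a minimal proximal model.
\end{enumerate}
Moreover, if $G$ is ICC, then every free measure preserving system with a uniquely ergodic model has a strictly ergodic proximal model. If in addition $G$ is amenable or has property {\rm (T)}, this applies to every free ergodic measure preserving system.
\end{thm}

A minimal strongly proximal flow is called a {\em boundary}. A non-trivial boundary has no invariant measure, so here the question concerns nonsingular systems only. The role of ICC is taken over by $C^*$-simplicity. We write $M(B)$ for the space of Borel probability measures on $B$.

\begin{thm}\label{boundary}
\begin{enumerate}
\item A measurable system has a model which is a topologically free boundary if and only if it admits an equivariant measurable map into $M(B)$ for some topologically free boundary $B$.
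\item $G$ is $C^*$-simple if and only if every amenable measurable system has a model which is a boundary.
\end{enumerate}
\end{thm}

As in \cite{Weiss12,Down,FH}, we write prescribed words into the names of points, along sparser and sparser markers. The difficulty is the seam around an inserted word. In a non-amenable group the seam is comparable in size to the word, and limits of seams may carry new invariant measures. Lemma \ref{thin} shows that every group is exhausted by finite sets whose boundaries are uniformly thin in a suitable sense. We then arrange that no window ever sees more than one seam. Proximality comes from Lemma \ref{meet}, which carries the construction of witness shifts in \cite{FTV} over to clopen subsets of a free flow.

\medskip

Three applications are given in the last section. Every Poisson boundary of a $C^*$-simple group is realized on a topological boundary. The other two are strictly ergodic counterparts of the applications in \cite{LSY}, concerning the induced flow on measures and proximal flows with strong mixing properties.

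\section{Preliminaries}

\subsection{Measurable systems}
A point is {\em free} if its stabilizer is trivial, and a measurable system is {\em free} if almost every point is. Two systems are {\em isomorphic} if some equivariant Borel bijection between invariant conull sets carries one measure to the other.

We use the following facts about amenable systems in the sense of Zimmer \cite{Zimmer78,Zimmer}. An amenable system admits an equivariant measurable map into $M(B)$ for every flow $B$. The action of $G$ on itself is amenable, and so is the Poisson boundary of a random walk on $G$.

\subsection{Flows}
Let $M_G(X)\subset M(X)$ be the possibly empty set of invariant measures of a flow $X$. A Borel set is {\em full} if it carries every member of $M_G(X)$. The flow is {\em minimal} if all orbits are dense, and {\em strictly ergodic} if moreover $M_G(X)$ is a single point. It is {\em proximal} if $\inf_g d(gx,gx')=0$ for all $x,x'$, and {\em strongly proximal} if every orbit closure in $M(X)$ contains a point mass. In a minimal proximal flow, the orbit closure of any pair contains the whole diagonal. A flow is {\em free} if all its points are free, and {\em topologically free} if the fixed set of each $g\ne e$ has empty interior.

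\subsection{Separated sets}
Let $K\subset G$ be finite. A subset $C$ of a $G$-set is {\em $K$-separated} if $kC\cap C=\emptyset$ for all $k\in K\setminus\{e\}$. This includes subsets of $G$, on which $G$ acts from the left. If $H^{-1}H\subset K$, then the sets $hC$, $h\in H$, are pairwise disjoint. In that case $C$ has measure at most $1/|H|$ for every invariant probability measure.

\begin{lem}\label{topfree}
For a minimal flow the following are equivalent: it is topologically free; it has a free point; it has a non-empty $K$-separated open set for every finite $K$.
\end{lem}

\begin{proof}
The first condition gives the second by Baire's theorem, and small neighborhoods of a free point give the third. If the fixed set of $g\ne e$ has interior, then by minimality the fixed sets of finitely many conjugates of $g$ cover the space. The third condition then fails for the set $K$ of these conjugates.
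\end{proof}

\begin{lem}\label{greedy}
Let $Y$ be a free zero-dimensional flow, $O\subset Y$ a clopen set, and $L\ni e$ a finite symmetric set. Then there is an $L$-separated clopen set $U\subset O$ with $O\subset LU$.
\end{lem}

\begin{proof}
Partition $O$ into $L$-separated clopen sets $O_1,\dots,O_n$. Put $U_1=O_1$ and $U_{i+1}=U_i\cup(O_{i+1}\setminus LU_i)$, and take $U=U_n$.
\end{proof}

\subsection{Symbolic representation}
The group acts on $A^G$ by $(gx)(h)=x(hg)$. Let $\a$ be a finite clopen partition of a flow $Y$, and write $\a(y)$ for the atom containing $y$. The {\em name map}
$$\phi_\a:Y\to\a^G,\qquad \phi_\a(y)(h)=\a(hy),$$
is continuous and equivariant. We say that $x\in\a^G$ is {\em genuine on} $F\subset G$ if $x|_F=\phi_\a(y)|_F$ for some $y\in Y$. Note that $x$ is genuine on $Fg$ if and only if $gx$ is genuine on $F$.

\subsection{Free zero-dimensional extensions}
The next lemma is a standard device.

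\begin{lem}\label{blowup}
Let $Y$ be a flow and $Y_*$ a non-empty invariant Borel set of free points. Suppose that the open sets whose boundaries miss $Y_*$ form a base of $Y$. Then there are a free zero-dimensional flow $Y'$ and a continuous equivariant map $\theta:Y'\to Y$ under which each point of $Y_*$ has exactly one preimage. If $Y$ is minimal and proximal, so is $Y'$. If $Y_*$ is full, then $\theta_*:M_G(Y')\to M_G(Y)$ is an affine homeomorphism.
\end{lem}

\begin{proof}
Fix a countable base $\mathcal B$ of such open sets. Their indicator functions are continuous on the subspace $Y_*$. Given $g\neq e$, list the members $B_1,B_2,\dots$ of $\mathcal B$ with $gB_n\cap B_n=\emptyset$. They cover $Y_*$. The rank $n(y)=\min\{n:y\in B_n\}$ is continuous on $Y_*$, and $n(gy)\ne n(y)$. By induction on the rank, let $c_g(y)$ be the least colour in $\{0,1,2\}$ not given to a point of $\{gy,g^{-1}y\}$ of smaller rank. Then $c_g$ is continuous on $Y_*$ and $c_g(gy)\ne c_g(y)$.

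Let $c:Y_*\to A=\{0,1,2\}^{\N}$ list all the functions $1_B$ and $c_g$. Let $Y'$ be the closure of $\{(y,(c(hy))_{h\in G}):y\in Y_*\}$ in $Y\times A^G$, and let $\theta$ be the first projection. As $c$ is continuous, each point of $Y_*$ has one preimage. The inequalities $c_g(gy)\ne c_g(y)$ pass to the closure, so $Y'$ is free. If $y\ne y'$, some $B\in\mathcal B$ has $y\in B$ and $y'\notin\overline B$. Hence the second coordinate determines the first, and $Y'$ is zero-dimensional.

Let $Y$ be minimal and proximal. A non-empty closed invariant subset of $Y'$ projects onto $Y$, so it contains the dense set $\theta^{-1}Y_*$. Thus $Y'$ is minimal. Given two points of $Y'$, choose $g_n$ moving both their images towards one point $y\in Y_*$. The two points then move towards the only preimage of $y$, so $Y'$ is proximal.

Finally, if $Y_*$ is full, then so is $\theta^{-1}Y_*$. The continuous affine map $\theta_*$ is then a bijection of compact sets.
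\end{proof}

\section{Two technical lemmas}

For $V\subset G$ and a finite set $S\ni e$ put
$$\partial_SV=\{g\in G: Sg\text{ meets both }V\text{ and }G\setminus V\}.$$
Then $\partial_S(Vh)=(\partial_SV)h$. In the first lemma it is essential that one measure $q$ serves all the sets $V$, however large.

\begin{lem}\label{thin}
Every countably infinite group $G$ has a family $\V$ of finite subsets with the following properties.
\begin{enumerate}
\item Each finite subset of $G$ is contained in a member of $\V$.
\item For every finite $S\ni e$ and every $\delta>0$ there is a finitely supported probability measure $q$ on $G$ such that
$$q(\partial_S(Vh))\le\delta\qquad\text{for all }V\in\V,\ h\in G.$$
\end{enumerate}
\end{lem}

\begin{proof}
Fix a symmetric probability measure $p$ on $G$ with $p(s)>0$ for all $s$. Once $S$ is given, we write $c=\min_{s\in S}p(s)$.

\medskip
\noindent{\bf Case 1: $G$ is amenable.} We imitate the usual comparison argument for sets of least perimeter. Say that $V$ {\em cuts} the pair $(g,sg)$ if it contains exactly one of $g$ and $sg$. Give this pair the weight $p(s)$, and let $b(V)$ be the total weight of the pairs cut by $V$. Then $b(Vh)=b(V)\le 2|V|$. For each finite $U$ choose a finite $V\supset U$ with
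$$b(V)<1+\inf\{b(V'):V'\supset U,\ V'\text{ finite}\},$$
and let $\V$ consist of the chosen sets.

Let $W=Vh$ with $V\in\V$, and let $F$ be finite. Denote by $b_F(W)$ the weight of the pairs that are cut by $W$ and have both entries in $F$. These pairs are not cut by $W\cup F$, and any pair cut by $W\cup F$ is cut by $W$ or by $F$. Therefore
$$b(W)-1<b(W\cup F)\le b(W)-b_F(W)+b(F),$$
so $b_F(W)<b(F)+1$. If $g\in F\cap\partial_SW$, then $W$ cuts $(g,sg)$ for some $s\in S$. This pair is either cut by $F$ or counted in $b_F(W)$. Hence
$$c\,|F\cap\partial_SW|\le 2b(F)+1.$$
Along a left F{\o}lner sequence we have $|F|\to\infty$, and $b(F)/|F|\to0$ by dominated convergence. So the uniform measure on a suitable F{\o}lner set will do for $q$.

\medskip
\noindent{\bf Case 2: $G$ is not amenable.} By Kesten's theorem \cite{Kesten}, the operator $Pu(g)=\sum_sp(s)u(sg)$ has norm less than $1$ on $\ell^2(G)$. Choose $\rho>1$ with $\rho\|P\|<1$ and put
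$$u=\sum_{n\ge0}\rho^nP^n1_{\{e\}}.$$
Then $u\in\ell^2(G)$, $u>0$ everywhere, and $Pu\le u/\rho$. The sets $V_\lambda=\{u>\lambda\}$, $\lambda>0$, are finite and exhaust $G$. Let $\V$ consist of them.

From $Pu\le u$ and the symmetry of $p$ we get $p(s)u(g)\le u(sg)\le u(g)/p(s)$. So on $B=\partial_SV_\lambda$ we have $c\lambda\le u\le\lambda/c$. Consider the random walk which moves from $g$ to $sg$ with probability $p(s)$. If it starts at $g\in B$, then it lies in $B$ at time $n$ with probability at most
$$\frac{P^nu(g)}{c\lambda}\le c^{-2}\rho^{-n}.$$
The expected number of visits to $B$ is thus at most $M=c^{-2}\rho/(\rho-1)$. By the strong Markov property at the first visit, the same bound holds for every starting point. Starting at $h^{-1}$, we obtain $\sum_np^{*n}(Bh)\le M$.

The constant $M$ depends neither on $\lambda$ nor on $h$. Take $N>2M/\delta$, and let $q$ be a finitely supported probability measure within $\delta/2$ of $\frac1N\sum_{n<N}p^{*n}$ in total variation.
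\end{proof}

We turn to markers. A clopen subset $C$ of a flow $Y$ is a {\em meeting set} if for all $y,y'\in Y$ there is $g$ with $gy,gy'\in C$. By compactness, $g$ can always be taken from one finite set. We call $C$ {\em $\ep$-absorbing} if there is a finitely supported probability measure $\kappa$ on $G$ with
$$\kappa\{g:gy\in C\}\ge1-\ep\qquad\text{for all }y\in Y.$$
For $\ep<1/2$ such a set is a meeting set, with $g\in\supp\kappa$. Both properties pass from $C$ to its translates.

The random set and the two sizes of tiles in the next proof are taken from \cite{FTV}.

\begin{lem}\label{meet}
Let $G$ be ICC and let $Y$ be a free zero-dimensional flow. Then for every finite $K\subset G$ there is a $K$-separated meeting set in $Y$.
\end{lem}

\begin{proof}
We may assume that $K$ is symmetric and contains $e$.

\medskip
\noindent{\bf Step 1: A subset of $G$.} We find a finite symmetric set $F\supset K$ and a $K$-separated set $R\subset G$ such that
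\begin{equation}\label{R}
\text{for all }a,b\in F^3\text{ there is }f\in F\text{ with }fa,fb\in R.
\end{equation}
Since $G$ is ICC, there is a finite set $F_0\ni e$ such that each $\gamma\ne e$ satisfies $t\gamma t^{-1}\notin K$ for some $t\in F_0$. Indeed, $t=e$ serves all $\gamma\notin K$, and only finitely many $\gamma$ remain. Choose $u_1,\dots,u_n$ so that the sets $KF_0u_i$ are pairwise disjoint. Let $F$ be the union of $K$, the sets $F_0u_i$, and their inverses. Then $|F|\le|K|+2n|F_0|$.

Mark the elements of $G$ independently with probability $1/2$. Let $R$ be the set of all $g$ such that $g$ is the only marked element of $Kg$. This set is $K$-separated.

Fix $a,b\in F^3$. For each $i$ choose $f_i\in F_0u_i$, in such a way that $f_iba^{-1}f_i^{-1}\notin K$ if $a\ne b$. The event $f_ia,f_ib\in R$ depends only on the marks in $\Lambda_i=Kf_ia\cup Kf_ib$. It occurs when $f_ia$ and $f_ib$ are marked and the rest of $\Lambda_i$ is not, so its probability is at least $4^{-|K|}$. The sets $Kf_ia$ are pairwise disjoint, and so are the sets $Kf_ib$. Hence each $\Lambda_i$ meets at most $2|K|$ of the others, and at least $n/(2|K|+1)$ of them are pairwise disjoint. The probability that (\ref{R}) fails is therefore at most
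$$(|K|+2n|F_0|)^6\,\big(1-4^{-|K|}\big)^{n/(2|K|+1)},$$
which is less than $1$ for large $n$.

\medskip
\noindent{\bf Step 2: The clopen set.} By Lemma \ref{greedy} there is an $F^9$-separated clopen set $U_1$ with $Y=F^9U_1$. There is also an $F^3$-separated clopen set $U_2\subset Y\setminus F^6U_1$ with $Y\setminus F^6U_1\subset F^3U_2$. Put
$$C=(R\cap F^4)U_1\ \cup\ (R\cap F)U_2.$$
Suppose that $krw=r'w'$, where $k\in K$ and $rw,r'w'$ are points of $C$ written as in this formula. The element $r'^{-1}kr$ carries $w$ to $w'$. If one of $w,w'$ is in $U_1$ and the other in $U_2$, this element lies in $F^6$, which is impossible. If both are in $U_1$ it lies in $F^9$, and if both are in $U_2$ it lies in $F^3$. In these two cases it equals $e$. So $kr=r'$, and $k=e$. Thus $C$ is $K$-separated.

Now let $y,y'\in Y$. After moving both by one group element, we may assume that $y\in U_1$. If $y'\in F^6U_1$, write $y'=a^{-1}bw$ with $a,b\in F^3$ and $w\in U_1$. Otherwise write $y'=a^{-1}bw$ with $a\in F^3$, $b=e$ and $w\in U_2$. Take $f$ from (\ref{R}) and put $g=fa\in R\cap F^4$. In both cases $gy\in C$ and $gy'=fbw\in C$.
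\end{proof}

\section{Proof of Theorem \ref{main}}

The following proposition contains the construction for both Theorem \ref{main} and Theorem \ref{boundary}. The flow $Y$ need not be free.

\begin{prop}\label{construction}
Let $Y$ be a zero-dimensional flow and $m\in M(Y)$. Assume that $Y$ has a $K$-separated meeting set for every finite $K\subset G$. Then there are a topologically free, minimal, proximal, zero-dimensional flow $X$, invariant Borel sets $Y_0\subset Y$ and $X_0\subset X$, and an equivariant Borel bijection $\pi:Y_0\to X_0$ satisfying {\rm (1)--(3)} of Theorem \ref{main}.

If $Y$ has a $K$-separated $\ep$-absorbing set for all finite $K$ and all $\ep>0$, then $X$ can be taken strongly proximal.
\end{prop}

\begin{proof}
Enumerate $G=\{g_1,g_2,\dots\}$. Replacing $m$ by $\sum_n2^{-n}g_nm$, we may assume that $m$ is quasi-invariant. Fix a family $\V$ as in Lemma \ref{thin}.

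We first note that, given finite sets $K,J\subset G$ and $\eta>0$, the $K$-separated set $C$ in either hypothesis can be chosen with
\begin{equation}\label{smallm}
m(JC)\le\eta.
\end{equation}
To see this, take $N\ge1/\eta$ and $k_1,\dots,k_N\in G$ such that the sets $Jk_i$ are pairwise disjoint, with union $T$. Apply the hypothesis to a finite set containing $T^{-1}T$ and all the sets $k_i^{-1}Kk_i$, and call the result $C'$. Each $k_iC'$ is $K$-separated, and the sets $Jk_iC'$ are pairwise disjoint. So one of the sets $C=k_iC'$ satisfies (\ref{smallm}).

We shall construct finite clopen partitions $\a_1,\a_2,\dots$ of $Y$, each refining the preceding one, with diameters tending to $0$. We write $\phi_j=\phi_{\a_j}$. We also construct finite sets
$$e\in S_1\subset E_1\subset S_2\subset E_2\subset\cdots$$
which exhaust $G$, subshifts $Z_j\subset\a_j^G$, and continuous equivariant maps $\Phi_j:\a_{j+1}^G\to\a_j^G$. Start with $\a_1=\{Y\}$ and $S_1=\{e\}$.

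\medskip
\noindent{\bf Step $j$:} Suppose that $\a_j$ and $S_j$ are given.

\smallskip
{\em (a) The subshift.} Let $q_j$ be given by Lemma \ref{thin} for $S_j$ and $\delta=2^{-j-1}$, and put $E_j=S_j\cup S_j\supp q_j$. Call $x\in\a_j^G$ {\em split} if there are $V\in\V$, $h\in G$ and $y,y'\in Y$ such that
$$x=\phi_j(y)\ \text{ on }E_j\cap Vh,\qquad x=\phi_j(y')\ \text{ on }E_j\setminus Vh.$$
This depends only on $x|_{E_j}$. Let $Z_j$ be the subshift of all $x$ such that $gx$ is split for every $g$. It contains $\phi_j(Y)$. If $x$ is split as above and $f\in\supp q_j\setminus\partial_{S_j}(Vh)$, then $x$ is genuine on $S_jf$. Hence
\begin{equation}\label{genuine}
q_j\{f:fx\text{ is genuine on }S_j\}\ge1-2^{-j-1}\qquad\text{for all }x\in Z_j.
\end{equation}

\smallskip
{\em (b) The word.} Choose $z_1,\dots,z_r\in Y$ such that the words $\phi_j(z_i)|_{E_j}$ include every word $\phi_j(y)|_{E_j}$, $y\in Y$. Choose $V_j\in\V$ containing $E_j$, and elements $t_1=e,t_2,\dots,t_r$ such that the sets $E_j^{-1}V_jt_i$ are pairwise disjoint. Put
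$$I_j=\bigcup_{i=1}^rV_jt_i,\qquad J_j=E_j^{-1}I_j,$$
so that $E_j\subset I_j\subset J_j$. Define a word $w_j$ on $I_j$ by $w_j(vt_i)=\a_j(vz_i)$ for $v\in V_j$. Observe that $I_jg$ meets $E_j$ if and only if $g^{-1}\in J_j$, and that in this case exactly one of the sets $V_jt_ig$ meets $E_j$.

\smallskip
{\em (c) The markers.} Take a finite set $H_j\supset J_j$ with $|H_j|\ge2^j|J_j|$, and put $K_j=H_j^{-1}H_j\cup E_jJ_j$. Let $C_j$ be a $K_j$-separated meeting set with $m(J_jC_j)\le2^{-j}$. Let $\Gamma_j\subset G$ be a finite set such that any two points of $Y$ are moved into $C_j$ by a common element of $\Gamma_j$. Under the second hypothesis we take $C_j$ to be $2^{-j-1}$-absorbing, with measure $\kappa_j$, and $\Gamma_j=\supp\kappa_j$.

Let $\a_{j+1}$ be a clopen partition of diameter less than $1/j$ which refines $\a_j$ and $\{C_j,Y\setminus C_j\}$. Define the clopen set
$$O_j=\{x\in\a_{j+1}^G:\ x\text{ is genuine on }K_j\text{ and }x(e)\subset C_j\}.$$
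Then $\phi_{j+1}^{-1}O_j=C_j$. The set $O_j$ is $K_j$-separated. Indeed, suppose that $x,kx\in O_j$ with $k\in K_j$, and that $x$ agrees with $\phi_{j+1}(y)$ on $K_j$. Then $y,ky\in C_j$, so $k=e$. By the choice of $H_j$ and $C_j$,
\begin{equation}\label{rare}
\mu(J_jC_j)\le2^{-j},\qquad\nu(J_jO_j)\le2^{-j}
\end{equation}
for all $\mu\in M_G(Y)\cup\{m\}$ and all $\nu\in M_G(\a_{j+1}^G)$.

\smallskip
{\em (d) The code.} Call $g$ {\em active} for $x\in\a_{j+1}^G$ if $gx\in O_j$. As $g$ runs over the active elements, the sets $J_jg$ are pairwise disjoint. So we may define
$$(\Phi_jx)(h)=\begin{cases}w_j(hg^{-1})&\text{if }h\in I_jg\text{ with }g\text{ active},\\ \text{the atom of }\a_j\text{ containing }x(h)&\text{otherwise.}\end{cases}$$
This map is continuous and equivariant. By the observation in (b),
\begin{equation}\label{untouched}
x\notin J_jO_j\quad\Longrightarrow\quad(\Phi_jx)(h)\supset x(h)\ \text{ for all }h\in E_j.
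\end{equation}

\smallskip
{\em (e) The next window.} Choose a finite set $S_{j+1}\supset E_j\cup K_j\Gamma_j\cup\{g_j\}$ so large that
\begin{equation}\label{depend}
x|_{S_{j+1}}\text{ determines }(\Phi_i\Phi_{i+1}\cdots\Phi_jx)|_{E_j}\text{ for all }i\le j.
\end{equation}
This finishes Step $j$.

\medskip
\noindent{\bf The inverse limit:} We claim that $\Phi_jZ_{j+1}\subset Z_j$. By equivariance it suffices to show that $\Phi_jx$ is split for each $x\in Z_{j+1}$. If $x\notin J_jO_j$, this follows from (\ref{untouched}), because $x$ is split on the larger window $E_{j+1}$. Otherwise there is exactly one active $g$ with $g^{-1}\in J_j$, and exactly one $i$ such that $V_jt_ig$ meets $E_j$. Since $g$ is active, $x$ is genuine on $K_jg\supset E_jJ_jg\supset E_j$. Let $x$ agree with $\phi_{j+1}(y')$ on $E_j$. Then $\Phi_jx$ agrees with $\phi_j((t_ig)^{-1}z_i)$ on $E_j\cap V_jt_ig$, and with $\phi_j(y')$ on the rest of $E_j$. The claim follows.

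So we have a non-empty zero-dimensional flow
$$\wX=\Big\{x=(x_j)\in\prod_jZ_j:\ x_j=\Phi_jx_{j+1}\text{ for all }j\Big\}.$$
Fix a metric on $\wX$. Let $\Delta_j$ be the largest distance between two points whose $j$-th coordinates agree on $S_j$. By (\ref{depend}), $\Delta_j\to0$.

\medskip
\noindent{\bf Proximality:} Let $x\in\wX$, and suppose that $fx_{j+1}$ agrees with $\phi_{j+1}(y)$ on $S_{j+1}$. If $\gamma\in\Gamma_j$ and $\gamma y\in C_j$, then $\gamma f$ is active for $x_{j+1}$, because $K_j\gamma\subset S_{j+1}$. In that case $\gamma fx$ belongs to
$$D_j=\{x'\in\wX:\ x'_j|_{I_j}=w_j\},$$
a set of diameter at most $\Delta_j$.

Given $x,x'\in\wX$, inequality (\ref{genuine}) provides one $f$ for which both $fx_{j+1}$ and $fx'_{j+1}$ are genuine on $S_{j+1}$. By the choice of $\Gamma_j$, some $g=\gamma f$ is active for both $x_{j+1}$ and $x'_{j+1}$. Then $gx,gx'\in D_j$. Hence $\wX$ is proximal. In particular every orbit meets every $D_j$, and the definition of $w_j$ gives the following:
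\begin{equation}\label{words}
\text{for all }x\in\wX,\ y\in Y,\ j\ge1\text{ there is }g\text{ with }(gx_j)|_{E_j}=\phi_j(y)|_{E_j}.
\end{equation}

Under the second hypothesis, choose first $f$ with law $q_{j+1}$ and then $\gamma$ with law $\kappa_j$. For every $x\in\wX$ we find
$$(\kappa_j*q_{j+1})\{g:gx\in D_j\}\ge1-2^{-j}.$$
Integrating against any $\nu\in M(\wX)$, we get an element $g$ with $(g\nu)(D_j)\ge1-2^{-j}$. So $\wX$ is strongly proximal in this case.

\medskip
\noindent{\bf The map $\pi$:} Say that $x\in\wX$ {\em codes} $y\in Y$ if $x_j|_{S_j}=\phi_j(y)|_{S_j}$ for all large $j$. Each of $x$ and $y$ then determines the other, since both $\Delta_j$ and the diameter of $\a_j$ tend to $0$. The set
$$\{(y,x):\ gx\text{ codes }gy\text{ for every }g\in G\}$$
is Borel and invariant, and both its projections are injective. By the Lusin--Souslin theorem it is the graph of an equivariant Borel bijection $\pi:Y_0\to X_0$ between invariant Borel sets $Y_0\subset Y$ and $X_0\subset\wX$.

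\smallskip
{\em The set $Y_0$ is full and $m(Y_0)=1$.} Suppose that $y\notin J_jC_j$ for all $j\ge j_0$. For $i\le l$ put
$$x_i^l=\Phi_i\cdots\Phi_{l-1}\phi_l(y)\in Z_i,$$
so that $x_l^l=\phi_l(y)$. We show by downward induction on $j$ that
\begin{equation}\label{stable}
x_j^l|_{S_j}=\phi_j(y)|_{S_j}\qquad\text{for }j_0\le j\le l.
\end{equation}
If this holds for $j+1$, then on $E_j$ the point $x_j^l$ agrees with $\Phi_j\phi_{j+1}(y)$ by (\ref{depend}), and hence with $\phi_j(y)$ by (\ref{untouched}). This proves (\ref{stable}).

By (\ref{stable}) and (\ref{depend}), the limits $x_i=\lim_lx_i^l$ exist. They form a point $x\in\wX$ which codes $y$. The formula for $x$ is equivariant. So $y\in Y_0$ whenever each point of the orbit of $y$ lies in only finitely many of the sets $J_jC_j$. By (\ref{rare}) and the Borel--Cantelli lemma, this holds almost everywhere for $m$ and for every invariant measure.

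\smallskip
{\em The set $X_0$ is full in $\wX$.} Let $\nu\in M_G(\wX)$. Integrating (\ref{genuine}) and using invariance, we get
$$\nu\{x:x_j\text{ is not genuine on }S_j\}\le2^{-j-1}.$$
Combine this with (\ref{rare}), (\ref{untouched}) and the Borel--Cantelli lemma. For almost every $x$ and every $g\in G$, the following holds for all large $j$:
\begin{equation}\label{good}
x_j\text{ is genuine on }S_jg,\quad\text{and}\quad x_j(h)\supset x_{j+1}(h)\text{ for }h\in E_jg.
\end{equation}
Fix such an $x$. For each $h$, the atoms $x_j(h)$ eventually decrease to a single point $\psi(h)\in Y$. Put $y=\psi(e)$. For large $j$ choose $y_j\in Y$ with $hy_j\in x_j(h)$ for all $h\in S_j$. Then $y_j\to y$ and $hy_j\to\psi(h)$, so $\psi(h)=hy$ for all $h$.

Now fix $g$, and let $j$ be so large that (\ref{good}) holds from $j$ on. For $h\in S_jg$ the atoms $x_l(h)$, $l\ge j$, decrease to $hy$. Hence $x_j(h)=\a_j(hy)$. This says that $gx$ codes $gy$. Thus $x\in X_0$.

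\medskip
\noindent{\bf Properties of $X$:} The set $X_0$ is non-empty because $m(Y_0)=1$. Let $X$ be its closure in $\wX$. By (\ref{words}) and $\Delta_j\to0$, a point which codes some $y$ lies in the orbit closure of every point of $\wX$. So $X$ is minimal. It inherits proximality, or strong proximality, from $\wX$. We saw that active elements always exist, so the $K_j$-separated open set $\{x\in X:x_{j+1}\in O_j\}$ is non-empty. The sets $K_j\supset E_j$ exhaust $G$, and Lemma \ref{topfree} shows that $X$ is topologically free.

We have proved (1) and (3) of Theorem \ref{main}, and therefore $\pi_*:M_G(Y)\to M_G(X)$ is an affine bijection. It remains to check that it is continuous. Let $B\subset\wX$ be clopen. For large $j$, membership in $B$ depends only on $x_j|_{S_j}$. Let $B_j$ be the clopen set of all $y\in Y$ such that $\phi_j(y)|_{S_j}=x_j|_{S_j}$ for some $x\in B$. By (\ref{stable}), the sets $\pi^{-1}B$ and $B_j\cap Y_0$ coincide outside $\bigcup_{l\ge j}J_lC_l$. Hence
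$$|\pi_*\mu(B)-\mu(B_j)|\le2^{1-j}\qquad\text{for all }\mu\in M_G(Y).$$
So $\mu\mapsto\pi_*\mu(B)$ is a uniform limit of continuous functions, and (2) follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Lemma \ref{meet}, Proposition \ref{construction} applies to $Y$. The resulting set $X_0$ is full and non-empty, and it consists of free points because $Y$ is free. Apply Lemma \ref{blowup} to $X$ and $X_0$. We obtain a free, minimal, proximal, zero-dimensional flow $X'$ and a map $\theta:X'\to X$. The flow $X'$ is infinite and minimal, so it has no isolated points and is a Cantor set. Now $X'$, $\theta^{-1}X_0$ and $\theta^{-1}\circ\pi$ have all the required properties.
\end{proof}

\section{Proofs of Theorems \ref{models} and \ref{boundary}}

To start the construction from a uniquely ergodic flow we need the following fact. Recall that a measure preserving system has {\em spectral gap} if there are no almost invariant unit vectors in the orthogonal complement of the constants in $L^2$.

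\begin{lem}\label{ue}
Let $(\Omega,m)$ be a free ergodic measure preserving system. If $G$ is amenable, or if the system has spectral gap, then it has a uniquely ergodic model.
\end{lem}

\begin{proof}
The amenable case is \cite[Theorem 2]{Weiss25}. If there is a spectral gap, then the integral is the only invariant mean on $L^\infty(m)$, see \cite{Rosenblatt,Schmidt}. The positive and negative parts of an invariant bounded functional are invariant. So by the Hahn--Banach theorem, for each $f\in L^\infty(m)$ the function $f-\int f\,dm$ is a norm limit of finite sums of functions $u-u\circ g$.

Start from countably many bounded functions which separate points. Adjoin the functions $u$ needed for them, close under translations and the rational $*$-algebra operations, and repeat this countably many times. The norm closure is a separable invariant unital $C^*$-subalgebra of $L^\infty(m)$ on which the integral is the only invariant state. Its spectrum is a uniquely ergodic model.
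\end{proof}

\begin{proof}[Proof of Theorem \ref{models}]
Assume (1). Let $A=\{0,1\}^\N\times\{0,1,2\}^{G\setminus\{e\}}$, and denote the coordinates of the second factor by $c_g$. Put
$$Y=\{y\in A^G:\ c_g(y(gh))\ne c_g(y(h))\text{ for all }g\ne e,\ h\in G\}.$$
This is a free zero-dimensional flow. Every free Borel action on a standard Borel space $\Omega$ embeds in $Y$. Indeed, by \cite{KST} each graph $\{\{\w,g\w\}:\w\in\Omega\}$, having degree at most $2$, has a Borel $3$-colouring. These colourings, together with a Borel injection into $\{0,1\}^\N$, give a map $\xi:\Omega\to A$, and $\w\mapsto(\xi(h\w))_h$ is the embedding. This flow is essentially the universal one of \cite{Elek}.

Thus every free measurable system is isomorphic to $(Y,m)$ for some $m$. Theorem \ref{main}(3) now gives (2), and Theorem \ref{main}(1) gives (3). Each of (2) and (3) implies (4), since Bernoulli shifts are free.

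Assume (4). Then some minimal proximal flow has a free point $x$. Suppose that $c\ne e$ has a finite conjugacy class. Choose $g_n$ with $g_nx\to x$ and $g_ncx\to x$. Along a subsequence, $g_ncg_n^{-1}$ is a constant $c'\ne e$. Then $c'x=\lim c'g_nx=\lim g_ncx=x$, a contradiction. So (1) holds.

Finally, let $G$ be ICC, and let $(Y,\mu)$ be a uniquely ergodic model of a free measure preserving system. Choose a countable base of open sets with $\mu$-null boundaries. Let $Y_*$ be the set of free points whose orbits avoid all these boundaries. This set is full, so Lemma \ref{blowup} gives a free zero-dimensional uniquely ergodic model. Theorem \ref{main} turns it into a strictly ergodic proximal one. The last assertion follows from Lemma \ref{ue}, because ergodic measure preserving systems of groups with property (T) have spectral gap.
\end{proof}

\begin{proof}[Proof of Theorem \ref{boundary}]
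(1) A model $B$ gives an equivariant map into the point masses of $M(B)$. Conversely, let $B$ be a topologically free boundary and let $\beta:\Omega\to M(B)$ be equivariant. After discarding an invariant null set, we may assume that $\beta$ is Borel and equivariant everywhere.

Fix a finite set $K$ and $\ep>0$. Let $U\subset B$ be a non-empty $K$-separated open set. Let $f:B\to[0,1]$ be continuous, vanish outside $U$, and equal $1$ at some point $b_0$. Since $B$ is a boundary, the orbit closure of every $\nu\in M(B)$ contains the point mass at $b_0$. By compactness there is a finite set $\Gamma\subset G$ such that
$$\max_{g\in\Gamma}\int f\,d(g\nu)>1-\ep/2\qquad\text{for all }\nu\in M(B).$$
By the minimax theorem there is a probability measure $\kappa$ on $\Gamma$ with
$$\sum_g\kappa(g)\,(g\nu)(U)\ge1-\ep/2\qquad\text{for all }\nu\in M(B).$$
Put $C=\{\w\in\Omega:\beta(\w)(U)>1/2\}$. This set is $K$-separated, since $U$ is. Taking $\nu=\beta(\w)$ and using Markov's inequality, we get
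\begin{equation}\label{absorb}
\kappa\{g:g\w\in C\}\ge1-\ep\qquad\text{for all }\w\in\Omega.
\end{equation}

Choose one such set $C$ for each finite $K$ and each $\ep=1/n$. Add countably many Borel sets which separate the points of $\Omega$. The indicator functions of all these sets define an equivariant Borel embedding of $\Omega$ into $(\{0,1\}^\N)^G$. Let $Y$ be the closure of the image. Each $C$ is the trace of a clopen subset of $Y$. Both $K$-separation and (\ref{absorb}) are conditions on finitely many coordinates, so they pass from the image to $Y$. Hence $Y$ satisfies the second hypothesis of Proposition \ref{construction}, and so also the first. Applying the proposition with the image of $m$, we obtain the required model.

\smallskip
(2) We use the theorem of Kalantar and Kennedy \cite{KK}, see also \cite{BKKO}: $G$ is $C^*$-simple if and only if it has a topologically free, minimal, strongly proximal action on a compact Hausdorff space.

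Suppose that $G$ is $C^*$-simple. Such an action has a free point $b$, by Baire's theorem. Countably many continuous functions separate $b$ from its translates. They generate a metrizable factor $B$, which is a boundary with a free point. By Lemma \ref{topfree} it is topologically free. Every amenable system maps equivariantly into $M(B)$, so part (1) applies.

Conversely, the action of $G$ on itself, with any fully supported probability measure, is amenable and free. A boundary which is a model for it has a free point. So $G$ is $C^*$-simple, by Lemma \ref{topfree} and the theorem just quoted.
\end{proof}

\section{Applications}

The word boundary has a topological meaning and a probabilistic one. For hyperbolic groups and random walks with suitable moments, the Poisson boundary is carried by the Gromov boundary \cite{Kaimanovich}. Chawla and Frisch \cite{CF} showed that this fails for some random walks on the free group. If the topological boundary is allowed to depend on the walk, no condition on moments or geometry is needed.

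\begin{thm}
Let $G$ be $C^*$-simple, and let $p$ be a probability measure on $G$ whose support generates $G$ as a semigroup. Then there are a minimal strongly proximal flow $X$ and a $p$-stationary measure $\nu$ on $X$ such that $(X,\nu)$ is the Poisson boundary of $(G,p)$.
\end{thm}

\begin{proof}
The Poisson boundary is an amenable system, so Theorem \ref{boundary}(2) applies. Stationarity is preserved by isomorphisms.
\end{proof}

In \cite{LSY} a proximal $\Z$-system $X$ is found such that periodic points are dense in $M(X)$. For groups such as the non-abelian free groups or the lamplighter group, the same can be achieved with $X$ strictly ergodic. We follow the idea of their proof.

\begin{thm}
Every residually finite ICC group has a free, strictly ergodic, proximal flow $X$ such that the points with finite orbit are dense in $M(X)$.
\end{thm}

\begin{proof}
Let $N_1\supset N_2\supset\cdots$ be normal subgroups of finite index with trivial intersection. The flow $Y=\varprojlim G/N_n$ is free and zero-dimensional, and its only invariant measure is the Haar measure $\mu$. Let $X$ and $\pi$ be given by Theorem \ref{main}, and put $\nu=\pi_*\mu$.

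If $f$ is a locally constant probability density on $Y$, then $\pi_*(f\mu)$ has a finite orbit. These measures are norm dense among the probability measures that are absolutely continuous with respect to $\nu$. Since $X$ is minimal, $\nu$ has full support, and so the latter measures are weak$^*$ dense in $M(X)$.
\end{proof}

Our last application corresponds to the strongly mixing proximal K-systems of \cite{LSY}. A flow is {\em topologically mixing} if for all non-empty open sets $U,U'$ we have $gU\cap U'\ne\emptyset$ for all but finitely many $g$.

\begin{thm}
Let $G$ be ICC. Every non-trivial Bernoulli shift over $G$ has a free, strictly ergodic, proximal, topologically mixing model. If $G$ is also amenable, then every number in $(0,\infty]$ is the topological entropy of such a flow.
\end{thm}

\begin{proof}
A non-trivial Bernoulli shift is free and mixing. Its Koopman representation on the complement of the constants is contained in a multiple of the regular representation, so it has spectral gap when $G$ is not amenable. Hence Lemma \ref{ue} gives a uniquely ergodic model for every $G$. The proof of Theorem \ref{models} turns this into a free, strictly ergodic, proximal model. Its invariant measure is mixing and has full support, so the flow is topologically mixing.

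For amenable $G$, the variational principle shows that the topological entropy equals the entropy of the base of the Bernoulli shift, which can be any number in $(0,\infty]$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BKKO} E. Breuillard, M. Kalantar, M. Kennedy and N. Ozawa, {\em $C^*$-simplicity and the unique trace property for discrete groups}, Publ. Math. IH\'ES 126 (2017), 35--71.

\bibitem{CF} K. Chawla and J. Frisch, {\em Non-realizability of a Poisson boundary}, preprint, 2025.

\bibitem{Down} T. Downarowicz, {\em Minimal models for noninvertible and not uniquely ergodic systems}, Israel J. Math. 156 (2006), 93--110.

\bibitem{Elek} G. Elek, {\em Free minimal actions of countable groups with invariant probability measures}, arXiv:1805.11149.

\bibitem{FH} B. Frej and D. Huczek, {\em Minimal models for actions of amenable groups}, arXiv:1406.5243.

\bibitem{FTV} J. Frisch, O. Tamuz and P. Vahidi Ferdowsi, {\em Strong amenability and the infinite conjugacy class property}, Invent. Math. 218 (2019), 833--851.

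\bibitem{Glasner} S. Glasner, {\em Proximal flows}, Lecture Notes in Math. 517, Springer, 1976.

\bibitem{GTWZ} E. Glasner, T. Tsankov, B. Weiss and A. Zucker, {\em Bernoulli disjointness}, Duke Math. J. 170 (2021), 615--651.

\bibitem{HZ} Y. Hartman and T. Zimhoni, {\em Minimal models for free quasi-invariant and stationary actions}, arXiv:2611.20055.

\bibitem{Jewett} R. I. Jewett, {\em The prevalence of uniquely ergodic systems}, J. Math. Mech. 19 (1970), 717--729.

\bibitem{Kaimanovich} V. A. Kaimanovich, {\em The Poisson formula for groups with hyperbolic properties}, Ann. of Math. 152 (2000), 659--692.

\bibitem{KK} M. Kalantar and M. Kennedy, {\em Boundaries of reduced $C^*$-algebras of discrete groups}, J. Reine Angew. Math. 727 (2017), 247--267.

\bibitem{KST} A. S. Kechris, S. Solecki and S. Todorcevic, {\em Borel chromatic numbers}, Adv. Math. 141 (1999), 1--44.

\bibitem{Kesten} H. Kesten, {\em Full Banach mean values on countable groups}, Math. Scand. 7 (1959), 146--156.

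\bibitem{Krieger} W. Krieger, {\em On unique ergodicity}, Proc. Sixth Berkeley Symposium on Mathematical Statistics and Probability, Vol. II, 1972, 327--346.

\bibitem{Lehrer} E. Lehrer, {\em Topological mixing and uniquely ergodic systems}, Israel J. Math. 57 (1987), 239--255.

\bibitem{LSY} Z. Lian, S. Shao and X. Ye, {\em Weakly mixing, proximal topological models for ergodic systems and applications}, arXiv preprint, July 2014.

\bibitem{Rosenblatt} J. Rosenblatt, {\em Uniqueness of invariant means for measure-preserving transformations}, Trans. Amer. Math. Soc. 265 (1981), 623--636.

\bibitem{Schmidt} K. Schmidt, {\em Amenability, Kazhdan's property T, strong ergodicity and invariant means for ergodic group-actions}, Ergodic Theory Dynam. Systems 1 (1981), 223--236.

\bibitem{Weiss12} B. Weiss, {\em Minimal models for free actions}, Contemp. Math. 567 (2012), 249--264.

\bibitem{Weiss25} B. Weiss, {\em On the Jewett--Krieger theorem for amenable groups}, arXiv:2501.04445.

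\bibitem{Zimmer78} R. J. Zimmer, {\em Amenable ergodic group actions and an application to Poisson boundaries of random walks}, J. Funct. Anal. 27 (1978), 350--372.

\bibitem{Zimmer} R. J. Zimmer, {\em Ergodic theory and semisimple groups}, Birkh\"auser, 1984.

\bibitem{Zucker} A. Zucker, {\em A note on minimal models for pmp actions}, arXiv:1903.02251.

\end{thebibliography}

\end{document}
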